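\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\identity}{\mathds{1}}
\newcommand{\IEC}{\tilde{\mathfrak{X}}}
\newcommand{\ADE}{\langle E_D\rangle}
\newcommand{\emax}{\varepsilon_{\max}}
\newcommand{\ec}{\varepsilon_{c}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\allowdisplaybreaks

\title{Optimal Distillation Bounds and Robust GHZ Certification\\ from Topological Summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

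\begin{document}
\maketitle

\begin{abstract}
Persistent homology assigns a barcode to every multipartite quantum state. Banka, Hagan and Wiebe gave this barcode two interpretations: its Integrated Euler Characteristic bounds the average distillable entanglement, and its low-dimensional bars identify the GHZ state among graph states. We sharpen both. First, we find the exact relation between the Integrated Euler Characteristic, the length of the filtration and the average distillable entanglement, over all local dimensions. The allowed region is a triangle. The resulting upper bound is attained by absolutely maximally entangled states, where the earlier bound has slack $\Theta(\sqrt n)$. Second, we show that a single bar identifies the GHZ state among all pure states of $n\ge5$ qubits. The longest finite $0$-dimensional bar has length at most $1/2$, and length $1/2-\delta$ forces a GHZ fidelity of $1-O(n\delta)$ up to local unitaries. This scaling is optimal, and the bound extends to mixed states. For four qubits the characterization is false, because a Dicke state has the same barcode as the GHZ state.
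\end{abstract}

\section{Introduction}

The entanglement of a pure state of two parties is summarized by one number, the entropy of either half, which is also the rate at which Bell pairs can be distilled \cite{bbps}. A state of $n$ parties has exponentially many such entropies. Any practical description has to compress them, and one then wants to know what the compressed description still says about the state.

Topological Data Analysis (TDA) offers one such compression. It was first applied to entanglement through distances between pairs of qubits \cite{dipierro,mengoni,olsthoorn}. Hamilton and Leditzky \cite{HL} used the total correlation of arbitrary subsets to build a filtered simplicial complex. They showed that its Integrated Euler Characteristic (IEC), written $\IEC$, is the interaction information of the state.

Banka, Hagan and Wiebe \cite{BHW} then looked for the operational content of this construction. Their first result concerns the average distillable entanglement (ADE), written $\ADE$, of a pure state of $n$ qubits. If $\emax$ is the value at which the filtration ends, then
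\begin{equation}\label{eq:old}
\frac{\IEC}{2^n}\;\le\;\ADE\;\le\;\frac{\IEC}{2^n}+\frac{\emax}{2}.
\end{equation}
On the entropies of an absolutely maximally entangled (AME) state, the upper bound has slack $\Theta(\sqrt n)$ and the lower bound has slack $\Theta(n)$. Their second result is that a graph state is equivalent to the GHZ state under local unitaries (LU) exactly when its Betti numbers $\beta_0$ and $\beta_1$ follow a particular pattern. They asked whether this extends beyond graph states. They observed that it does for three qubits and left larger systems open.

We replace \eqref{eq:old} by the optimal inequalities, and we answer the question about GHZ states for every $n$. We rely on two lines of work from outside TDA. The first is the description of permutation-averaged entropies by Pippenger \cite{pippenger} and by Fadel and Hern\'andez-Cuenca \cite{FHC}. The second is a monogamy relation for two-qubit correlations due to Wyderka and G\"uhne \cite{WG}. Our main technical contribution is a stability theorem for that relation: a state of five or more qubits that nearly saturates it is nearly supported on two complementary product vectors.

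\section{Overview of Results}

We use the complexes of \cite{HL} unchanged and recall them in Section \ref{sec:prelims}.

In Section \ref{sec:distillation} we show that the pair $(\IEC,\ADE)$, divided by $\emax/n$, lies in an explicit triangle, and that the values attained are dense in it (Theorem \ref{thm:triangle}). No stronger relation among these three quantities holds in all local dimensions. For $n=2h$ the upper edge of the triangle is
\[
\ADE\le(-1)^{h-1}\frac{\IEC}{2^n}+\left(\frac12-\frac{1}{2^{n-1}}\binom{n-2}{h-1}\right)\emax .
\]
This is an equality for AME states, and its expected slack on Haar-random qubit states is $O(1/\sqrt n)$. It also follows that, for even $n$, the IEC alone decides whether a state is AME. To go further one needs more of the barcode. We give an estimate of the ADE from the integrated Betti numbers, with an error bound computed from the same data (Theorem \ref{thm:betti}). It is exact for AME states and permutation-invariant states, and exponentially accurate for random states.

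Section \ref{sec:ghz} contains our main result, Theorem \ref{thm:ghz}. Let $\ec$ be the value at which the $2$-deformed complex becomes connected. For every state $\rho$ of $n\ge5$ qubits we have $\ec\le1/2$, and the GHZ fidelity, maximized over local unitaries, satisfies
\[
F(\rho)\ge 1-O(n)\left(\tfrac12-\ec\right)-\left(1-\Tr\rho^2\right).
\]
Compared with \cite{BHW}, this drops the assumption of a graph state, allows mixed states, tolerates noise, and reads one bar in place of the full pattern of $\beta_0$ and $\beta_1$. We show that the factor $n$ is necessary and that the statement fails for $n=4$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Entropic Measures}

The parties form the set $\A=\{1,\dots,n\}$, all local dimensions are finite, and logarithms are in base $2$. For $J\subseteq\A$, the reduced state $\rho_J$ has von Neumann entropy $S(J)$ and linear entropy $S_2(J)=1-\Tr\rho_J^2$. The total correlation and its $2$-deformed version are
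\begin{equation}
C(J)=\sum_{v\in J}S(v)-S(J),\qquad C_2(J)=\sum_{v\in J}S_2(v)-S_2(J).
\end{equation}
Both vanish on single parties and are nondecreasing under inclusion \cite{HL}. Moreover $C(J)=0$ if and only if $\rho_J$ is the product of its one-party marginals.

For a pure state, $S(J)=S(J^c)$ is the distillable entanglement across the cut $J|J^c$. The ADE of \cite{BHW} is therefore
\begin{equation}
\ADE=2^{-n}\sum_{J\subseteq\A}S(J).
\end{equation}
A pure state is $k$-uniform if all its $k$-party marginals are maximally mixed, and AME if it is $\lfloor n/2\rfloor$-uniform.

\subsection{Topological Data Analysis}

For $\varepsilon\ge0$, the entanglement complex $X(\varepsilon)$ consists of the nonempty sets $J$ with $C(J)\le\varepsilon$. It becomes the full simplex at $\emax=C(\A)$. Let $\tilde\beta_k(\varepsilon)$ be its reduced Betti numbers over $\mathbb F_2$. The integrated Betti number
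\begin{equation}
\mathfrak B_k=\int_0^\infty\tilde\beta_k(\varepsilon)\,d\varepsilon
\end{equation}
is the total length of the finite $k$-dimensional bars. The IEC is $\IEC=\sum_k(-1)^k\mathfrak B_k$. Hamilton and Leditzky \cite{HL} proved that
\begin{equation}\label{eq:iec}
\IEC=\sum_{J\subseteq\A}(-1)^{|J|-1}S(J).
\end{equation}
The same construction applies with $C_2$ in place of $C$. Following \cite{BHW}, we use $C$ for distillation in Section \ref{sec:distillation} and $C_2$ for GHZ states in Section \ref{sec:ghz}.

\section{Entanglement Distillation}\label{sec:distillation}

In this section the state is pure, $n\ge4$ and $h=\lfloor n/2\rfloor$. Let $s_k$ be the average of $S(J)$ over the sets of size $k$, and write $s=s_1$. Then
\begin{equation}\label{eq:linear}
\emax=ns,\qquad \ADE=2^{-n}\sum_k\binom nk s_k,\qquad \IEC=\sum_k(-1)^{k-1}\binom nk s_k .
\end{equation}

\subsection{Average Entropies}

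The possible sequences $(s_k)$ are known \cite{pippenger,FHC}. We include the short proof. For $1\le m\le h$, let $f_m(k)=\min\{k,n-k,m\}$.

\begin{lemma}[\cite{pippenger,FHC}]\label{lem:cone}
For every pure state there is a probability vector $(p_1,\dots,p_h)$ with $s_k=s\sum_mp_mf_m(k)$ for all $k$. Every rational probability vector arises from some state with $s>0$.
\end{lemma}

\begin{proof}
Averaging strong subadditivity shows that the increments $d_k=s_k-s_{k-1}$ are nonincreasing. Purity gives $s_k=s_{n-k}$, so $d_h\ge d_{n-h+1}=-d_h$ and hence $d_h\ge0$. If $s=0$, all $s_k$ vanish. Otherwise put $p_m=(d_m-d_{m+1})/s$ for $m<h$ and $p_h=d_h/s$. Then $s\sum_{m\ge j}p_m=d_j$. Summing over $j\le k$ gives the claim for $k\le h$, and symmetry gives the rest.

For the converse, fix a prime $q\ge n$. Take the uniform superposition of $\ket{g(1),\dots,g(n)}$ over all polynomials $g$ of degree less than $m$ over $\mathbb F_q$. If $|J|=k\le h$, the values on $J^c$ determine $g$. So $\rho_J$ is uniform on $q^{\min\{k,m\}}$ strings, and $S(J)=f_m(k)\log q$. Tensor products of these states give every rational vector.
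\end{proof}

\begin{prop}\label{prop:points}
With $p$ as in Lemma \ref{lem:cone}, we have $(\IEC,\ADE)=s\sum_mp_mP_m$, where $P_m=(\chi_m,e_m)$ and
\begin{equation}
\chi_m=\bigl(1+(-1)^n\bigr)(-1)^{m-1}\binom{n-2}{m-1},\qquad e_m=2^{-n}\sum_k\binom nk f_m(k).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:linear}, only the formula for $\chi_m$ needs proof. Applying Pascal's rule twice gives, for any sequence $f$,
\[
\sum_{k=0}^n(-1)^{k-1}\binom nkf(k)=\sum_{k=1}^{n-1}(-1)^{k-1}\binom{n-2}{k-1}\bigl(2f(k)-f(k-1)-f(k+1)\bigr).
\]
For $f=f_m$ the last bracket equals $\delta_{k,m}+\delta_{k,n-m}$.
\end{proof}

The sequence $e_m$ is strictly increasing, and it is concave because each $f_m(k)$ is concave in $m$. Its end values are the ADE of the GHZ state and the AME value computed in \cite{BHW}:
\begin{equation}\label{eq:ends}
e_1=1-2^{1-n},\qquad e_h=n\left(\frac12-\frac1{2^n}\binom{n-1}{h}\right).
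\end{equation}

\subsection{Integrated Euler Characteristic}

Only three of the $h$ points $P_m$ turn out to matter.

\begin{theorem}\label{thm:triangle}
Let $\mathcal T_n$ be the convex hull of $P_1$, $P_{h-1}$ and $P_h$. Every pure state of $n\ge4$ parties satisfies
\begin{equation}
(\IEC,\ADE)\in\frac{\emax}{n}\,\mathcal T_n .
\end{equation}
As the state and the local dimensions vary, the points $(n/\emax)(\IEC,\ADE)$ are dense in $\mathcal T_n$ and include its vertices.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cone} and Proposition \ref{prop:points}, it suffices to show that $P_m\in\mathcal T_n$ for $2\le m\le h-2$. For odd $n$ all $\chi_m$ vanish, and this follows from $e_1\le e_m\le e_h$. So let $n=2h$ with $h\ge4$, and write $c_m=\binom{n-2}{m-1}$. This sequence is strictly increasing for $m\le h$.

The numbers $\chi_{h-1}$ and $\chi_h$ have opposite signs and exceed $\chi_m$ in absolute value. Also $e_m<e_{h-1}<e_h$. Hence $P_m$ lies strictly below the edge $P_{h-1}P_h$.

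For the other two edges, put $(y_m,z_m)=P_m-P_1$. For $m\ge2$ we have $z_m>0$, the sign of $y_m$ is $(-1)^{m-1}$, and $|y_m|=2(c_m+(-1)^m)$. We claim that
\begin{equation}\label{eq:slopes}
\frac{z_{m+2}}{z_m}\le\frac{m+1}{m-1}\le\frac{|y_{m+2}|}{|y_m|}\qquad(2\le m\le h-2).
\end{equation}
The first inequality is the concavity of $e_m$. For the second, $n\ge2m+4$ gives $c_m\ge n-2\ge6$ and
\[
\frac{c_{m+2}}{c_m}=\frac{(n-1-m)(n-2-m)}{m(m+1)}\ge1+\frac{4m+6}{m(m+1)} .
\]
Therefore
\[
\frac{|y_{m+2}|}{|y_m|}\ge\frac{c_{m+2}+1}{c_m+1}\ge1+\frac67\cdot\frac{4m+6}{m(m+1)}\ge1+\frac2{m-1},
\]
where the last step is equivalent to $(m-2)(5m+9)\ge0$.

Let $M\in\{h-1,h\}$ have the parity of $m$. Iterating \eqref{eq:slopes} gives $z_m/|y_m|\ge z_M/|y_M|$, so $P_m$ is on or above the line $P_1P_M$. The line through $P_1$ and the third vertex has height less than $e_1$ at $\chi_m$, so $P_m$ is above that line too.
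\end{proof}

For odd $n$ and for $n=4$ the triangle degenerates to a segment. Writing out its edges gives the sharp form of \eqref{eq:old}.

\begin{corollary}\label{cor:edges}
If $n=2h+1$, then
\begin{equation}\label{eq:odd}
\left(1-2^{1-n}\right)\frac{\emax}n\le\ADE\le\left(\frac12-\frac1{2^n}\binom{n-1}h\right)\emax .
\end{equation}
If $n=2h$, then
\begin{align}
\ADE&\le(-1)^{h-1}\frac{\IEC}{2^n}+\left(\frac12-\frac1{2^{n-1}}\binom{n-2}{h-1}\right)\emax,\label{eq:upper}\\
\ADE&\ge e_1\frac{\emax}n+\frac{e_m-e_1}{\chi_m-2}\left(\IEC-\frac{2\emax}n\right)\qquad\text{for }m\in\{h-1,h\},\ m\ge2.\label{eq:lower}
\end{align}
Equality holds in \eqref{eq:upper} if and only if every $(h-1)$-party marginal is a product state. GHZ states attain all the lower bounds. AME states attain the upper bounds, and also \eqref{eq:lower} with $m=h$.
\end{corollary}

\begin{proof}
Inequality \eqref{eq:odd} is \eqref{eq:ends}, and \eqref{eq:lower} describes the edges through $P_1$. For $n=2h$ we have $e_h-e_{h-1}=2^{-n}\binom nh$ and
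\[
\chi_h-\chi_{h-1}=2(-1)^{h-1}(c_h+c_{h-1})=(-1)^{h-1}\binom nh,
\]
where again $c_m=\binom{n-2}{m-1}$. The upper edge thus has slope $(-1)^{h-1}2^{-n}$ and intercept $e_h-2^{1-n}c_h$. Since $n\binom{n-1}h=2(n-1)c_h$, the intercept is $n(\frac12-2^{1-n}c_h)$. This is \eqref{eq:upper}.

The points $P_m$ with $m\le h-2$ lie strictly below this edge. So equality holds exactly when $sp_m=0$ for all such $m$, which means $s_{h-1}=(h-1)s$. The difference $(h-1)s-s_{h-1}$ is the average of $C(J)$ over $|J|=h-1$, and this gives the stated condition. Finally, GHZ states have $p_1=1$ and AME states have $p_h=1$.
\end{proof}

\begin{corollary}\label{cor:ame}
A pure state of $n=2h$ parties of dimension $d$ satisfies
\begin{equation}
|\IEC|\le2\binom{n-2}{h-1}\frac{\emax}n\le2\binom{n-2}{h-1}\log d ,
\end{equation}
and the two ends are equal if and only if the state is AME.
\end{corollary}

\begin{proof}
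We have $|\chi_m|<|\chi_h|$ for $m<h$, and $s\le\log d$. Equality throughout means $p_h=1$ and $s=\log d$, which is equivalent to $s_h=h\log d$.
\end{proof}

AME states are the pure $((n,1,h+1))_d$ codes \cite{scott}, so the IEC by itself detects this optimal distance. For $n=4$ the IEC is twice the tripartite information, and Corollary \ref{cor:ame} is the known extremality of perfect tensors \cite{hosur,rota}. The general bound is an entropic analogue of the Bj\"orner--Kalai bound on the Euler characteristic of a simplicial complex \cite{BK}.

The gain over \eqref{eq:old} holds for every state. For odd $n$ the upper bound drops by $2^{-n}\binom{n-1}h\emax$. For even $n$, Corollary \ref{cor:ame} shows that it drops by at least $(1-2/n)2^{1-n}\binom{n-2}{h-1}\emax$. Both amounts are $\Theta(\emax/\sqrt n)$. Although large qubit systems have no AME states, the new upper bound is asymptotically attained by qubits.

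\begin{prop}\label{prop:haar}
For a Haar-random state of $n$ qubits, the expected slack in the upper bounds \eqref{eq:odd} and \eqref{eq:upper} is $O(1/\sqrt n)$.
\end{prop}

\begin{proof}
The upper edge of $\mathcal T_n$ has height at most $e_h$, and $s\le1$, so both upper bounds are at most $e_h$. For $|J|=k$, Lubkin's formula \cite{lubkin} states that $\EE\Tr\rho_J^2=(2^k+2^{n-k})/(2^n+1)$. Using $S(J)\ge-\log\Tr\rho_J^2$ and Jensen's inequality,
\[
\EE S(J)\ge\min\{k,n-k\}-2^{-|n-2k|}/\ln2 .
\]
Since $2^{-n}\binom nk=O(1/\sqrt n)$ uniformly in $k$, we get $\EE\ADE\ge e_h-O(1/\sqrt n)$.
\end{proof}

\subsection{Integrated Betti Numbers}

The IEC leaves a range of values for the ADE. For odd $n$ it cannot even separate a GHZ state from an AME state. The individual integrated Betti numbers can. For $1\le k\le n-1$ define
\begin{equation}
b_k=\frac{\mathfrak B_{k-1}}{\binom{n-1}k},\qquad w_k=\frac1{2^n}\sum_{j=0}^k\binom nj-\frac12,\qquad \Gamma=\emax-\sum_{k=1}^{n-1}b_k .
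\end{equation}
Let $i_k=s_1+s_k-s_{k+1}$ be the average mutual information between one party and $k$ others. The next bound is in the spirit of the spanning acycle formula of Hiraoka and Shirai \cite{HS}, with a cone as the acycle.

\begin{prop}\label{prop:betti}
We have $b_k\le i_k$, with equality for all $k$ if $C(J)$ depends only on $|J|$.
\end{prop}

\begin{proof}
Fix a vertex $v$. Its closed star in $X(\varepsilon)$ is a cone, so the reduced homology of $X(\varepsilon)$ is the homology relative to this star. Hence $\tilde\beta_{k-1}(\varepsilon)$ is at most the number of $(k-1)$-dimensional faces outside the star. These are the $k$-sets $K\not\ni v$ with $C(K)\le\varepsilon<C(K\cup\{v\})$. Integrating,
\[
\mathfrak B_{k-1}\le\sum_{|K|=k,\ v\notin K}\bigl(S(v)+S(K)-S(K\cup\{v\})\bigr).
\]
Averaging over $v$ gives $b_k\le i_k$.

If $C(J)$ depends only on $|J|$, then $X(\varepsilon)$ consists of all sets of size at most $k$ on an interval of length $i_k$. On that interval there are $\binom{n-1}k$ faces outside the star, all of dimension $k-1$. So $\tilde\beta_{k-1}=\binom{n-1}k$ there, and $b_k\ge i_k$.
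\end{proof}

\begin{theorem}\label{thm:betti}
Every pure state satisfies
\begin{equation}
\left|\ADE-\sum_{k=1}^{n-1}w_kb_k\right|\le\frac\Gamma2 .
\end{equation}
For AME states and permutation-invariant states, $\Gamma=0$. For Haar-random states of $n$ qubits, $\EE\,\Gamma=O(n^32^{-n/2})$.
\end{theorem}

\begin{proof}
Extend the definitions of $w_k$ and $i_k$ to $k=0$, so that $i_0=0$. Sums run over $0\le k\le n-1$. We have $\sum w_k=0$ and $\sum(s_{k+1}-s_k)=0$. Summation by parts gives
\[
\ADE=\sum_k\left(\tfrac12-w_k\right)(s_{k+1}-s_k)=\sum_kw_ki_k .
\]
Also $\sum i_k=\emax$. The numbers $i_k-b_k$, for $k\ge1$, are thus nonnegative with sum $\Gamma$. Since $|w_k|\le1/2$, the inequality follows. The case $\Gamma=0$ is Proposition \ref{prop:betti}.

For random states we use an $\ell^1$ stability argument, as in \cite{STY}. The function $\bar C=\EE C$ is monotone and depends only on $|J|$. By the computation in Proposition \ref{prop:betti}, its normalized integrated Betti numbers satisfy $\sum_{k\ge1}\bar b_k=\bar C(\A)=\EE\,\emax$. Hence $\EE\,\Gamma=\sum_{k\ge1}\EE(\bar b_k-b_k)$.

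Adding or deleting a column changes the rank and the nullity of a boundary matrix by at most one. A set $J$ belongs to just one of the two complexes on an interval of length $|C(J)-\bar C(J)|$. Therefore
\[
|\bar b_k-b_k|\le\binom{n-1}k^{-1}\sum_{|J|\in\{k,k+1\}}|C(J)-\bar C(J)| .
\]
The sum has at most $2n\binom{n-1}k$ terms, so $\EE\,\Gamma\le2n^2\max_J\EE|C(J)-\bar C(J)|$.

The entropy of a subsystem of dimension at most $d$, with $d\ge3$, is a $\sqrt8\log d$-Lipschitz function of the unit state vector \cite{HLW}. So $C(J)$ is $O(n)$-Lipschitz. An $L$-Lipschitz function on the unit sphere of $\mathbb R^N$ has variance at most $L^2/(N-1)$, by the Poincar\'e inequality. With $N=2^{n+1}$ this gives $\EE|C(J)-\bar C(J)|=O(n2^{-n/2})$.
\end{proof}

\section{Barcodes of GHZ States}\label{sec:ghz}

We now let $\rho$ be any state of $n$ qubits, pure or mixed, and build the complex from $C_2$. We write $\ket\GHZ=(\ket{0^n}+\ket{1^n})/\sqrt2$.

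\begin{definition}
The \emph{connectivity threshold} $\ec$ is the least $\varepsilon$ at which $X(\varepsilon)$ is connected. The \emph{GHZ fidelity} is $F(\rho)=\max_U\bra\GHZ U\rho U^\dagger\ket\GHZ$, where $U$ ranges over products of one-qubit unitaries.
\end{definition}

All vertices are present at $\varepsilon=0$, so $\ec$ is the length of the longest finite $0$-dimensional bar. A graph is disconnected exactly when some cut has no edge across it, and so
\begin{equation}\label{eq:cut}
\ec=\max_{L|R}\ \min_{u\in L,\,v\in R}C_2(u,v),
\end{equation}
where the maximum is over partitions of $\A$ into two nonempty sets.

Stabilizer counting, which is the method of \cite{BHW}, is not available for general states. We work with correlation matrices instead. Fix a purification $\psi$ of $\rho$, and write $\langle\cdot\rangle$ for expectations. Let $\sigma^u=(\sigma^u_1,\sigma^u_2,\sigma^u_3)$ be the Pauli operators of qubit $u$, and put
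\[
r_u=|\langle\sigma^u\rangle|,\qquad T^{uv}_{ab}=\langle\sigma^u_a\sigma^v_b\rangle,\qquad t_{uv}=\|T^{uv}\|_F^2 .
\]
Here $\|\cdot\|_F$ is the Frobenius norm. For matrices and operators, $\|\cdot\|$ is the operator norm, and $\|T^{uv}\|\le1$. From $\Tr\rho_u^2=(1+r_u^2)/2$ and $\Tr\rho_{uv}^2=(1+r_u^2+r_v^2+t_{uv})/4$ we obtain
\begin{equation}\label{eq:C2}
4C_2(u,v)=1+t_{uv}-r_u^2-r_v^2 .
\end{equation}

\subsection{Monogamy of Pair Correlations}

The first two lemmas use the complementarity of anticommuting observables, a standard tool for monogamy relations \cite{TG,kurzynski}.

Fix a qubit $u$ and a set $R$ of $m\ge3$ other qubits. For $j\in R$, let $x_a^j\in\mathbb R^3$ be row $a$ of $T^{uj}$, and define
\[
B_a^j=x_a^j\cdot\sigma^j,\qquad H_a^j=\sigma_a^uB_a^j .
\]
Then $(H_a^j)^2=|x_a^j|^2\identity$ and $\langle H_a^j\rangle=|x_a^j|^2$. For an injection $\pi:\{1,2,3\}\to R$, set
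\[
G_\pi=\sum_aH_a^{\pi(a)},\qquad g_\pi=\sum_a|x_a^{\pi(a)}|^2 .
\]
We write $\EE_\pi$, $\EE_j$ and $\EE_{j\ne k}$ for uniform averages over injections, over $R$, and over ordered pairs of distinct elements of $R$.

\begin{lemma}\label{lem:mono}
We have $\|G_\pi\|\le1$ and
\begin{equation}\label{eq:sos}
\EE_\pi\|(G_\pi-\identity)\psi\|^2=1-\EE_j\,t_{uj}.
\end{equation}
In particular $\EE_j\,t_{uj}\le1$.
\end{lemma}

\begin{proof}
The three terms of $G_\pi$ anticommute, so $G_\pi^2=g_\pi\identity$. Also $\langle G_\pi\rangle=g_\pi$. Hence $\|(G_\pi-\identity)\psi\|^2=1-g_\pi$, which shows $\|G_\pi\|^2=g_\pi\le1$. Finally $\EE_\pi g_\pi=\EE_jt_{uj}$.
\end{proof}

The inequality $\EE_jt_{uj}\le1$ is Proposition 3 of Wyderka and G\"uhne \cite{WG}. What we need is its form \eqref{eq:sos}, which says that a nearly extremal state is nearly fixed by the operators $G_\pi$.

\begin{lemma}\label{lem:glue}
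Let $P,Q$ be commuting Hermitian operators with $P^2=Q^2=\identity$ that act trivially on qubit $v$. Put $x=\langle P\sigma^v\rangle$ and $y=\langle Q\sigma^v\rangle$, and let $z$ be a unit vector with $x=|x|z$. Then
\[
(z\cdot y)^2\ge|x|^2+|y|^2-1 .
\]
\end{lemma}

\begin{proof}
Let $y'=y-(z\cdot y)z$ and $g=|x|^2+|y'|^2$. The two terms of $G=P\,x\cdot\sigma^v+Q\,y'\cdot\sigma^v$ anticommute. So $G^2=g\identity$ and $\langle G\rangle=g$, which forces $g\le1$.
\end{proof}

\subsection{Stability of the Monogamy Relation}

With four or more partners, a qubit can come close to the bound of Lemma \ref{lem:mono} only by concentrating its correlations along one axis.

\begin{prop}\label{prop:star}
Suppose that $m=|R|\ge4$ and $\EE_jt_{uj}\ge1-\eta$. Then there is a unit vector $z_u$ with
\begin{equation}\label{eq:axis}
\EE_j\bigl|(T^{uj})^{\mathsf T}z_u\bigr|^2\ge1-\kappa\eta,
\end{equation}
where $\kappa=3(m-1)/(m-3)$.
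\end{prop}

\begin{proof}
Let $\bar t=\EE_jt_{uj}$. By Lemma \ref{lem:mono} we may assume $\eta=1-\bar t$. We may also assume $\bar t>0$, since otherwise the claim is trivial.

We first show that the partners of $u$ are strongly correlated with one another. Put
\[
\phi_a^j=H_a^j\psi-\EE_kH_a^k\psi,\qquad W=\sum_a\EE_j\|\phi_a^j\|^2 .
\]
Because $\sum_j\phi_a^j=0$, we have for all $a,b$
\begin{equation}\label{eq:noreplace}
\EE_{j\ne k}\langle\phi_a^j,\phi_b^k\rangle=-\frac1{m-1}\EE_j\langle\phi_a^j,\phi_b^j\rangle .
\end{equation}
The variance of the random vector $G_\pi\psi$ is at most its mean squared distance from $\psi$. So \eqref{eq:sos} gives
\begin{equation}\label{eq:W}
\eta\ge\EE_\pi\Bigl\|\sum_a\phi_a^{\pi(a)}\Bigr\|^2=W-\frac1{m-1}\sum_{a\ne b}\EE_j\langle\phi_a^j,\phi_b^j\rangle\ge\frac{m-3}{m-1}\,W .
\end{equation}
The last step uses $\sum_{a\ne b}\langle\phi_a,\phi_b\rangle\le2\sum_a\|\phi_a\|^2$ for three vectors.

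Let $\gamma=\EE_{j\ne k}\sum_a\langle B_a^jB_a^k\rangle$. Since $\sigma_a^u$ is unitary, \eqref{eq:noreplace} also gives
\[
2\bar t-2\gamma=\sum_a\EE_{j\ne k}\|(B_a^j-B_a^k)\psi\|^2=\sum_a\EE_{j\ne k}\|\phi_a^j-\phi_a^k\|^2=\frac{2m}{m-1}W .
\]
Together with \eqref{eq:W}, this yields
\begin{equation}\label{eq:gamma}
\gamma\ge\bar t-\frac m{m-3}\,\eta .
\end{equation}

Next we apply monogamy a second time, inside $R$. Put $M_j=T^{uj}(T^{uj})^{\mathsf T}$ and $M=\EE_jM_j$. The matrix $M$ is positive semidefinite with trace $\bar t$. Let $\lambda$ be its largest eigenvalue. The sum $\sum_a\langle B_a^jB_a^k\rangle$ is the Frobenius inner product of $(T^{uj})^{\mathsf T}T^{uk}$ with $T^{jk}$, and the first of these matrices has squared Frobenius norm $\Tr M_jM_k$. By Cauchy--Schwarz,
\[
\gamma^2\le\bigl(\EE_{j\ne k}\Tr M_jM_k\bigr)\bigl(\EE_{j\ne k}\,t_{jk}\bigr).
\]
Each $j$ has $m-1\ge3$ partners in $R$, so the second factor is at most $1$ by Lemma \ref{lem:mono}. The first factor equals
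\[
\Tr M^2-\frac1{m-1}\EE_j\|M_j-M\|_F^2\le\lambda\bar t .
\]
Hence, by \eqref{eq:gamma},
\[
\lambda\ge\frac{\gamma^2}{\bar t}\ge2\gamma-\bar t\ge1-\eta-\frac{2m}{m-3}\eta=1-\kappa\eta .
\]
Take $z_u$ to be a unit eigenvector of $M$ for $\lambda$.
\end{proof}

With three partners this conclusion is false, as Proposition \ref{prop:four} will show. It is restored when a second qubit is correlated with the same three partners. We need this only for $n=5$ and $n=6$, and prove it in the Appendix.

\begin{prop}\label{prop:twocenters}
Let $|R|=3$ and let $u,u'\notin R$ be distinct. Suppose that $t_{uj}\ge1-\eta$ and $t_{u'j}\ge1-\eta$ for all $j\in R$, where $\eta\le1/25$. Then \eqref{eq:axis} holds for some unit vector $z_u$ with $\kappa=420$.
\end{prop}

\subsection{Certifying the GHZ State from One Bar}

Once the local axes are found, the following lemma turns agreement of measurement outcomes into a fidelity.

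\begin{lemma}\label{lem:fidelity}
Measure each qubit $v$ along a unit vector $z_v$, and let $p$ be the probability that the outcomes are not all equal. If some qubit $u$ has $r_u\le1/2$, then
\[
F(\rho)\ge1-2p-\tfrac12r_u^2-S_2(\A).
\]
\end{lemma}

\begin{proof}
Rotate each $z_v$ to the computational axis. Let $\alpha,\beta$ be the diagonal entries of $\rho$ at $0^n$ and $1^n$, and let $\zeta=\bra{0^n}\rho\ket{1^n}$. Then $\alpha+\beta=1-p$ and $|\alpha-\beta|\le r_u+p$. A phase gate on one qubit makes $\zeta\ge0$, so $F(\rho)\ge(1-p)/2+\zeta$.

Bounding every entry outside this $2\times2$ block by $|\rho_{xy}|^2\le\rho_{xx}\rho_{yy}$, we get
\[
1-S_2(\A)=\Tr\rho^2\le\frac{(1-p)^2+(\alpha-\beta)^2}2+2\zeta^2+1-(1-p)^2 .
\]
Since $2\zeta\le1$, it follows that
\[
2\zeta\ge4\zeta^2\ge(1-p)^2-(r_u+p)^2-2S_2(\A)\ge1-3p-r_u^2-2S_2(\A).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ghz}
Let $\rho$ be any state of $n\ge5$ qubits, and put $\delta=\frac12-\ec$. Then $\delta\ge0$ and
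\begin{equation}\label{eq:main}
F(\rho)\;\ge\;1-\Lambda n\delta-S_2(\A)\;\ge\;1-\Lambda n\delta-\left(\frac n2-\emax\right),
\end{equation}
where $\Lambda=46$ for $n\ge7$ and $\Lambda=2000$ for $n=5,6$. Moreover, $\ec=1/2$ if and only if $\rho$ is LU equivalent to a mixture of the two states $(\ket{0^n}\pm\ket{1^n})/\sqrt2$.
\end{theorem}

\begin{proof}
Take a cut attaining \eqref{eq:cut}, with $\ell=|L|\le|R|=m$. Then $m\ge3$. Put $\eta=4\delta$. By \eqref{eq:C2},
\begin{equation}\label{eq:cross}
t_{uv}\ge1-\eta+r_u^2+r_v^2\qquad(u\in L,\ v\in R).
\end{equation}
Averaging over $v\in R$ and using Lemma \ref{lem:mono} gives $r_u^2\le\eta$ for every $u\in L$. In particular $\delta\ge0$.

The second inequality in \eqref{eq:main} holds because $\emax=\sum_vS_2(v)-S_2(\A)\le n/2-S_2(\A)$. The first is trivial if $\Lambda n\delta\ge1$, so we may assume $\eta\le1/25$.

Every $u\in L$ has an axis $z_u$ satisfying \eqref{eq:axis}. For $m\ge4$ this is Proposition \ref{prop:star}. For $m=3$ we have $n\in\{5,6\}$ and $\ell\ge2$, so Proposition \ref{prop:twocenters} applies.

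We now choose axes on $R$. Fix $u_0\in L$. For $v\in R$, let $x_v=(T^{u_0v})^{\mathsf T}z_{u_0}$ and choose a unit vector $z_v$ with $x_v=|x_v|z_v$. For every qubit $w$, write $Z_w=z_w\cdot\sigma^w$. Then $\langle Z_{u_0}Z_v\rangle=|x_v|\ge0$, and
\begin{equation}\label{eq:tree1}
\sum_{v\in R}\bigl(1-\langle Z_{u_0}Z_v\rangle^2\bigr)\le m\kappa\eta .
\end{equation}
For any other $u\in L$, Lemma \ref{lem:glue} with $P=Z_{u_0}$ and $Q=Z_u$ gives
\[
\langle Z_uZ_v\rangle^2\ge|x_v|^2+\bigl|(T^{uv})^{\mathsf T}z_u\bigr|^2-1 .
\]
The average of the right side over $v\in R$ is at least $1-2\kappa\eta$. So some $v(u)\in R$ has
\begin{equation}\label{eq:tree2}
1-\langle Z_uZ_{v(u)}\rangle^2\le2\kappa\eta .
\end{equation}
Replacing $z_u$ by $-z_u$ if necessary, we make this correlation nonnegative.

The edges $\{u_0,v\}$ and $\{u,v(u)\}$ form a spanning tree of $\A$. Measure all the $Z_w$. If the outcomes are not all equal, they differ across some edge of the tree. An edge with correlation $c\in[0,1]$ has different outcomes with probability $(1-c)/2\le(1-c^2)/2$. By \eqref{eq:tree1}, \eqref{eq:tree2} and the union bound,
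\[
p\le2\kappa(m+2\ell-2)\,\delta .
\]
There are three cases.
\begin{itemize}
\item If $m\ge5$, then $\kappa\le6$ and $m+2\ell-2\le3n/2$, so $p\le18\,n\delta$.
\item If $m=4$, then $\kappa=9$ and $m+2\ell-2\le5n/4$, so $p\le22.5\,n\delta$.
\item If $m=3$, then $\kappa=420$ and $m+2\ell-2\le7n/6$, so $p\le980\,n\delta$.
\end{itemize}
Since $r_{u_0}^2\le4\delta\le1/25$, Lemma \ref{lem:fidelity} gives $F(\rho)\ge1-2p-2\delta-S_2(\A)$. This proves \eqref{eq:main}.

If $\delta=0$, then $p=0$ and $r_{u_0}=0$. In the notation of Lemma \ref{lem:fidelity}, $\rho$ is supported on the span of $\ket{0^n}$ and $\ket{1^n}$, with $\alpha=\beta=1/2$ and $\zeta\ge0$. This is a mixture of the stated form. Conversely, such a mixture has $C_2(u,v)=1/2$ for all pairs.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $n\ge5$. A pure state of $n$ qubits is LU equivalent to $\ket\GHZ$ if and only if $\ec=1/2$. An arbitrary state is LU equivalent to $\ket\GHZ$ if and only if $\ec=1/2$ and $\emax=n/2$.
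\end{corollary}

Theorem \ref{thm:ghz} gives a verification scheme that needs no knowledge of the local axes. Take two independent copies of $\rho$, and let each party test whether its two qubits form a singlet, as in the purity measurement of \cite{MAJ}. The singlet projector is $(\identity-\mathrm{SWAP})/2$. So $C_2(u,v)$ is four times the probability that $u$ and $v$ both find a singlet, and $S_2(\A)$ is twice the probability that the number of singlets is odd. By Hoeffding's inequality, $O(n^2\xi^{-2}\log n)$ rounds estimate all these numbers to within $\xi/n$ with high probability. By \eqref{eq:cut}, this determines the first bound in \eqref{eq:main} to within $O(\xi)$.

\subsection{Optimality and the Four-Qubit Exception}

We have not optimized $\Lambda$, but the dependence on $n$ and $\delta$ cannot be improved.

\begin{prop}\label{prop:optimal}
For every $n\ge6$ and $0<p\le1/2$ there is a pure state with $1-F=p$ and $1-F\ge(n-1)\delta/4$.
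\end{prop}

\begin{proof}
Let $h=\lfloor n/2\rfloor\ge3$ and take
\[
\ket\psi=\sqrt{1-p}\,\ket\GHZ+\sqrt{\frac ph}\sum_{i=1}^h\sigma_1^i\sigma_1^{i+h}\ket\GHZ .
\]
The $2h+2$ strings in this superposition have distinct restrictions to the first $h$ qubits, and distinct restrictions to the rest. So this is a Schmidt decomposition, and its two largest squared coefficients add up to $1-p$. Every state LU equivalent to $\ket\GHZ$ has Schmidt rank two, so $F=1-p$.

The strings have weights $0$, $2$, $n-2$ and $n$, so no two differ in exactly one position. The state is also invariant under flipping all bits. Hence every $r_v$ vanishes. Any two bits differ with probability at most $2p/h$, so $t_{uv}\ge(1-4p/h)^2\ge1-8p/h$. By \eqref{eq:C2}, $\delta\le2p/h\le4p/(n-1)$.
\end{proof}

The condition $n\ge5$ is also necessary, even if the whole barcode is given. Let $\ket D$ be the uniform superposition of the six four-bit strings of weight two. The states below lie in the generic four-qubit family of \cite{verstraete}.

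\begin{prop}\label{prop:four}
For $n=4$ and every real $\theta$, the state $\cos\theta\ket\GHZ+\sin\theta\ket D$ has the same $2$-deformed filtration as $\ket\GHZ$. The Dicke state $\ket D$ is not LU equivalent to $\ket\GHZ$.
\end{prop}

\begin{proof}
These states are fixed by $\sigma_1^{\otimes4}$ and $\sigma_3^{\otimes4}$. So $r_v=0$ and $T^{uv}$ is diagonal. With $c=\cos\theta$ and $s=\sin\theta$, its entries are
\[
T_{11}=\tfrac23s^2+\tfrac2{\sqrt3}cs,\qquad T_{22}=\tfrac23s^2-\tfrac2{\sqrt3}cs,\qquad T_{33}=c^2-\tfrac13s^2 .
\]
Their squares add up to $(c^2+s^2)^2=1$. Hence $S_2(J)=1/2$ for $|J|=1,2$, and by purity for $|J|=3$, whatever the value of $\theta$. The singular values of $T^{uv}$ are LU invariants. They are $(1,0,0)$ for $\ket\GHZ$ and $(\frac23,\frac23,\frac13)$ for $\ket D$.
\end{proof}

We can now answer the question of \cite{BHW}. The pattern of $\beta_0$ and $\beta_1$ found there for graph states is the one produced by $C_2(u,v)=1/2$ on all pairs. The question is also posed there under a stronger hypothesis on the two-qubit marginals, which turns out to be the easier case.

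\begin{corollary}
Let $n\ge3$.
\begin{enumerate}
\item The condition that $C_2(u,v)=1/2$ for all pairs characterizes the LU class of $\ket\GHZ$ among pure states if and only if $n\ne4$.
\item For every $n\ge3$, a pure state whose two-qubit marginals are all LU equivalent to $\frac12\ket{00}\bra{00}+\frac12\ket{11}\bra{11}$ is LU equivalent to $\ket\GHZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n\ge4$, the first part follows from Corollary \ref{cor:exact} and Proposition \ref{prop:four}. For $n=3$, purity gives $\sum_{u<v}C_2(u,v)=\sum_vS_2(v)$. The state is then $1$-uniform, and every $1$-uniform state of three qubits is LU equivalent to $\ket\GHZ$ (see \cite{BHW,GZ}).

For the second part, $T^{1j}=x_jy_j^{\mathsf T}$ for unit vectors $x_j,y_j$. Lemma \ref{lem:glue} at qubit $1$, with $P=y_j\cdot\sigma^j$ and $Q=y_k\cdot\sigma^k$, gives $x_j=\pm x_k$. After adjusting signs, all the $x_j$ equal one vector $z_1$. With $z_j=y_j$ we have $p=0$ and $r_1=0$, and Lemma \ref{lem:fidelity} gives $F=1$.
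\end{proof}

\section{Conclusion}

We have determined how much the Integrated Euler Characteristic says about distillation. Together with $\emax$, it confines the average distillable entanglement to a slice of an explicit triangle, and no more can be said without restricting the local dimension. The integrated Betti numbers say more. They bound average mutual informations from below, and they recover the average distillable entanglement exactly for symmetric states and almost exactly for random ones.

We have also shown that the GHZ signature does not depend on the stabilizer formalism. Among pure states of five or more qubits, the GHZ state is the only one, up to local unitaries, whose entanglement complex stays disconnected until $\varepsilon=1/2$. States that come within $o(1/n)$ of this value have fidelity $1-o(1)$ with it.

Several questions remain. The optimality of the whole triangle uses large local dimensions. For qubits we have shown only that the upper bound is asymptotically attained and that GHZ states attain the lower bounds, so the exact qubit region is open. For $n\ge7$, the best constant in Theorem \ref{thm:ghz} lies between $(n-1)/(4n)$ and $46$, and narrowing this gap would matter in experiments. Finally, our stability argument uses the anticommutation of Pauli operators, and we do not know how many parties are needed for a qudit version.

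\appendix
\section{Appendix}

We prove Proposition \ref{prop:twocenters}. The idea is that $u$ and $u'$ each supply operators that nearly annihilate $\psi$. Their commutators then nearly annihilate $\psi$ too, which forces the correlation matrices to be close to rank one.

\begin{lemma}\label{lem:rankone}
Under the hypotheses of Proposition \ref{prop:twocenters}, $\|T^{uj}\|^2\ge1-251\eta$ for every $j\in R$.
\end{lemma}

\begin{proof}
Write $R=\{j,k,l\}$. Let $T=T^{uj}$ have rows $x_b$, let $T'=T^{u'j}$ have rows $y_d$, and let $t,t'$ be their squared Frobenius norms. By Lemma \ref{lem:mono},
\[
\tfrac{24}{25}\le1-\eta\le t,t'\le3-2(1-\eta)\le\tfrac{27}{25}.
\]
Let $H$ and $H'$ denote the operators of Section \ref{sec:ghz} for $u$ and $u'$. For $a<b$ and $c<d$, put
\[
\Delta_{ab}=(H_a^j-H_b^j)-(H_a^l-H_b^l),\qquad \Delta'_{cd}=(H_c'^{\,j}-H_d'^{\,j})-(H_c'^{\,k}-H_d'^{\,k}).
\]
Each $\Delta_{ab}$ is a difference of two operators $G_\pi$, and the three differences use each of the six bijections $\pi$ once. Lemma \ref{lem:mono} gives $\|\Delta_{ab}\|\le2$ and
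\[
\sum_{a<b}\|\Delta_{ab}\psi\|^2\le2\sum_\pi\|(G_\pi-\identity)\psi\|^2\le12\eta .
\]
The same bounds hold for $\Delta'$. Since $\|[\Delta,\Delta']\psi\|^2\le8(\|\Delta\psi\|^2+\|\Delta'\psi\|^2)$, we obtain
\begin{equation}\label{eq:Qupper}
Q\coloneqq\frac14\sum_{a<b}\sum_{c<d}\bigl\|[\Delta_{ab},\Delta'_{cd}]\psi\bigr\|^2\le144\eta .
\end{equation}

We now compute $Q$. The operators $\Delta_{ab}$ and $\Delta'_{cd}$ share only the qubit $j$, and
\[
[H_b^j,H_d'^{\,j}]=2iV_{bd},\qquad V_{bd}=\sigma_b^u\sigma_d^{u'}(w_{bd}\cdot\sigma^j),\qquad w_{bd}=x_b\times y_d .
\]
Hence
\[
Q=\sum_{b,b',d,d'}D_{bb'}D_{dd'}\langle V_{bd}V_{b'd'}\rangle,
\]
where $D$ has diagonal entries $2$ and off-diagonal entries $-1$. Let $K=TT'^{\mathsf T}$, so that $K_{bd}=x_b\cdot y_d$, and put
\[
\omega=\sum_{b,d}|w_{bd}|^2=tt'-\|K\|_F^2 .
\]
We split the sum into four parts, writing $\epsilon$ for the Levi-Civita symbol.
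\begin{itemize}
\item The terms with $b=b'$ and $d=d'$ contribute $4\omega$.
\item For $b\ne b'$ and $d=d'$, the Pauli algebra gives
\[
\sum_{b\ne b'}\langle V_{bd}V_{b'd}\rangle=-\sum_{b,b',c}\epsilon_{bb'c}\;x_c\cdot(w_{bd}\times w_{b'd})=-2|y_d|^2\det T .
\]
The second equality uses $w_{bd}\times w_{b'd}=\det(x_b,x_{b'},y_d)\,y_d$ and Cramer's rule. These terms contribute $4t'\det T$.
\item By symmetry, the terms with $b=b'$ and $d\ne d'$ contribute $4t\det T'$.
\item For $b\ne b'$ and $d\ne d'$, the part that acts nontrivially on $j$ cancels when $(b,d)$ and $(b',d')$ are exchanged. We have $w_{bd}\cdot w_{b'd'}=(x_b\cdot x_{b'})(y_d\cdot y_{d'})-K_{bd'}K_{b'd}$, so what remains is
\[
-\sum\epsilon_{bb'c}\,\epsilon_{dd'e}\,T^{uu'}_{ce}\;w_{bd}\cdot w_{b'd'}=-2\sum_{c,e}T^{uu'}_{ce}(\cof K)_{ce},
\]
where $\cof K$ is the cofactor matrix.
\end{itemize}
Altogether,
\begin{equation}\label{eq:Q}
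Q=4\omega+4t'\det T+4t\det T'-2\sum_{c,e}T^{uu'}_{ce}(\cof K)_{ce}.
\end{equation}

The singular values of $\cof K$ are the pairwise products of those of $K$. Let $\|\cdot\|_1$ be the trace norm. Since $\|T^{uu'}\|\le1$ and $\|K\|_1^2\le tt'$, the last term of \eqref{eq:Q} has absolute value at most
\[
2\|\cof K\|_1=\|K\|_1^2-\|K\|_F^2\le\omega .
\]

To bound the determinants, put $N=T^{\mathsf T}T/t$ and $N'=T'^{\mathsf T}T'/t'$. These are positive semidefinite with trace one. Let $\nu=(1-\Tr N^2)/2$ and $\nu'=(1-\Tr N'^2)/2$. Then
\begin{equation}\label{eq:omega}
\omega=tt'(1-\Tr NN')\ge tt'(\nu+\nu').
\end{equation}
The number $\nu$ is the second elementary symmetric function of the eigenvalues of $N$, so Newton's inequality gives $\nu^2\ge3\det N$. Thus $|\det T|\le t\nu\sqrt{t/3}\le\frac35t\nu$, and likewise for $T'$. By \eqref{eq:omega}, the two determinant terms of \eqref{eq:Q} total at most $\frac{12}5\omega$ in absolute value.

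We conclude that $Q\ge(4-1-\frac{12}5)\omega=\frac35\omega$, and \eqref{eq:Qupper} gives $\omega\le240\eta$. Finally $\Tr NN'\le\|N\|=\|T\|^2/t$, so $\omega\ge t'(t-\|T\|^2)$. Therefore $\|T\|^2\ge t-240\eta/t'\ge1-251\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twocenters}]
For each $j\in R$, choose a unit vector $y_j$ with $|T^{uj}y_j|^2\ge1-251\eta$. Fix $j$, and choose a unit vector $z_u$ with $T^{uj}y_j=|T^{uj}y_j|z_u$. Then $|(T^{uj})^{\mathsf T}z_u|^2\ge1-251\eta$. For $k\ne j$, Lemma \ref{lem:glue} at qubit $u$, with $P=y_j\cdot\sigma^j$ and $Q=y_k\cdot\sigma^k$, gives
\[
|(T^{uk})^{\mathsf T}z_u|^2\ge(z_u\cdot T^{uk}y_k)^2\ge1-502\eta .
\]
The average of the three bounds is at least $1-420\eta$.
\end{proof}

\end{document}
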